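\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bf A short proof of the local Tur\'an inequalities for walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda(G)$ be the spectral radius of a graph $G$, let $w_r(v)$ count the
$r$-vertex walks that start at $v$, and let $c_G(uv)$ be the order of a largest
clique through the edge $uv$. Liu, Sun, Wang, and Wu settled a conjecture of
Kannan, Kumar, and Pragada by showing that, for $r\ge2$,
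\[
\lambda^r(G)\le\sum_{uv\in E(G)}\frac{c_G(uv)-1}{c_G(uv)}
\bigl(w_{r-1}(u)+w_{r-1}(v)\bigr).
\]
Their proof combines entropy-type estimates for a Markov chain with a spectral
Tur\'an theorem for weighted graphs. We obtain the inequality from one
application of the Cauchy--Schwarz inequality on the set of walks, together with
the Motzkin--Straus argument. The same computation identifies all extremal
graphs. The new ingredient is the weight $x_{v_1}\sqrt{x_{v_2}x_{v_r}}$ of a walk
$v_1\cdots v_r$, where $x$ is the Perron vector. The proof is self-contained and
uses no entropy and no Markov chain.
\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A graph $G$ has adjacency matrix $A(G)$,
largest adjacency eigenvalue $\lambda(G)$, and clique number $\omega(G)$. An
\emph{$r$-walk} is a sequence $v_1\cdots v_r$ of vertices in which consecutive
terms are adjacent. There are $w_r(G)$ such walks in all, and $w_r(v)$ of them
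start at the vertex $v$.

Tur\'an's theorem has several spectral strengthenings that rest on the quadratic
inequality of Motzkin and Straus~\cite{MS65}. Wilf~\cite{Wilf86} obtained
$\lambda(G)\le(1-1/\omega(G))|V(G)|$, and Nikiforov~\cite{N02} obtained
$\lambda^2(G)\le2(1-1/\omega(G))|E(G)|$. These are the first two cases of the
following bound.

\begin{theorem}[Nikiforov~\cite{N06}]\label{thm:global}
If $G$ is a graph and $r\ge1$ is an integer, then
$\lambda^r(G)\le(1-1/\omega(G))\,w_r(G)$.
\end{theorem}

A local version of such a bound replaces $\omega(G)$ by $c_G(v)$ or $c_G(uv)$, the
order of a largest clique through the vertex $v$ or the edge $uv$.
Brada\v{c}~\cite{Bradac22} and Malec and Tompkins~\cite{MT23} localized Tur\'an's
theorem in this way, and Liu and Ning~\cite{LN24,LN25} localized the cases
$r=1,2$ of Theorem~\ref{thm:global}. Kannan, Kumar, and Pragada~\cite{KKP25}
conjectured a vertex-local version for all $r$. Liu, Sun, Wang, and
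Wu~\cite{LSWW26} deduced the conjecture from the next theorem, which is the
subject of this paper.

\begin{theorem}[Edge-local walk inequality~\cite{LSWW26}]\label{thm:edge}
If $G$ has at least one edge and $r\ge2$ is an integer, then
\begin{equation}\label{eq:edge}
\lambda^r(G)\le E_r(G):=\sum_{uv\in E(G)}\frac{c_G(uv)-1}{c_G(uv)}
\bigl(w_{r-1}(u)+w_{r-1}(v)\bigr).
\end{equation}
Up to isolated vertices, the graphs attaining equality are exactly the regular
complete multipartite graphs and, when $r$ is even, also all complete bipartite
graphs.
\end{theorem}

The conjectured bound, with its equality cases, reads as follows.

\begin{corollary}[Vertex-local walk inequality~\cite{LSWW26,LN25}]
\label{cor:vertex}
If $G$ is a graph and $r\ge1$ is an integer, then
\[
\lambda^r(G)\le V_r(G):=\sum_{v\in V(G)}w_r(v)\frac{c_G(v)-1}{c_G(v)}.
\]
Equality holds exactly for the edgeless graphs and the graphs described in
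Theorem~\ref{thm:edge}.
\end{corollary}

The proof in~\cite{LSWW26} builds a Markov chain from the Perron vector. It uses
entropy-type estimates for this chain to bound the spectral radius of an
auxiliary weighted graph, and then applies the weighted spectral Tur\'an theorem
of~\cite{LN25}. Entropy also underlies two related results. Chao and
Yu~\cite{CY26} extended Theorem~\ref{thm:global} from walks to homomorphisms of
trees. Li~\cite{Li26}, working with the same chain as~\cite{LSWW26}, proved that
\begin{equation}\label{eq:li}
\lambda^r(G)\le 2w_r(G)\sum_{uv\in E(G)}x_u^2x_v^2
\end{equation}
for $r\ge1$, where $G$ is a connected graph with an edge and $x$ is its unit
Perron vector.

Our proof of Theorem~\ref{thm:edge} is direct. We view $E_r(G)$ as a sum over
$r$-walks and apply the Cauchy--Schwarz inequality with the weights
$x_{v_1}\sqrt{x_{v_2}x_{v_r}}$. Two sums arise, and the eigenvalue equation
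handles each in one line. For $r=2$ the weight is $x_{v_1}x_{v_2}$, and the
argument is that of Nikiforov~\cite{N02} in the local form given by Liu and
Ning~\cite{LN24,LN25}. The use of the vector $(x_v^2)$ in the Motzkin--Straus
form for all $r$ already appears in~\eqref{eq:li}. What we add is the weight for
$r\ge3$, which makes the general case hardly longer than the case $r=2$.

Section~\ref{sec:estimates} estimates the two sums.
Section~\ref{sec:proof} derives Theorem~\ref{thm:edge} and
Corollary~\ref{cor:vertex}, including their extremal graphs.
Section~\ref{sec:comparison}, which the proofs do not need, compares the argument
with those of~\cite{LSWW26} and~\cite{Li26}.

\section{Two estimates from a Perron vector}\label{sec:estimates}

We begin with notation. Write $A=A(G)=(a_{uv})$ and $\lambda=\lambda(G)$. For an
edge $uv$, put $\theta_{uv}=1-1/c_G(uv)>0$. Let $Q=(q_{uv})$ be the symmetric
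matrix with $q_{uv}=1/\theta_{uv}$ if $uv\in E(G)$ and $q_{uv}=0$ otherwise. A
sum $\sum_{u,v}$ runs over all ordered pairs of vertices. We write $e_v$ for a
standard basis vector and $\one$ for the all-one vector.

The first lemma is the known local form of the Motzkin--Straus inequality; see
Brada\v{c}~\cite{Bradac22} for the bound and Liu and Ning~\cite{LN24,LN25} for
the equality case. We prove it for completeness, obtaining the bound by the usual
shifting argument of~\cite{MS65}.

\begin{lemma}\label{lem:ms}
Every probability vector $y$ on $V(G)$ satisfies $y^TQy\le1$. If equality holds
for some $y$ with all entries positive, then $G$ is complete multipartite.
\end{lemma}

\begin{proof}[\bf Proof]
Put $F(y)=y^TQy$. If $u,v$ are distinct nonadjacent vertices and $d=e_u-e_v$,
then $d^TQd=0$, so
\begin{equation}\label{eq:shift}
F(y+td)=F(y)+2t\,d^TQy.
\end{equation}
Hence we can move all the mass of one of $u,v$ to the other without decreasing
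$F$. Repeating this within the support of $y$, we may assume that the support is
a clique, say of order $k$. If $k=1$, then $F(y)=0$. Otherwise
$q_{uv}\le k/(k-1)$ on this clique and $\sum_vy_v^2\ge1/k$, so
$F(y)\le\frac{k}{k-1}\bigl(1-\sum_vy_v^2\bigr)\le1$.

Now let $y$ be any positive probability vector with $F(y)=1$. It is an interior
maximum of $F$ on the simplex, so $Qy$ is a multiple of $\one$, and $F(y)=1$
gives $Qy=\one$. For $u,v,d$ as above and small $t>0$, \eqref{eq:shift} shows
that $y+td$ is another such vector. Thus $Q(y+td)=\one$ as well, and $Qd=0$. So
nonadjacent vertices have the same neighbors, which means that $G$ is complete
multipartite.
\end{proof}

\begin{lemma}\label{lem:sums}
Let $G$ be a connected graph with an edge, let $x$ be its positive unit Perron
vector, and let $r\ge2$. For an $r$-walk $W=v_1\cdots v_r$, put
\[
f(W)=x_{v_1}\sqrt{x_{v_2}x_{v_r}}\qquad\text{and}\qquad
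\theta(W)=\theta_{v_1v_2}.
\]
Then, with sums taken over all $r$-walks,
\[
\sum_Wf(W)\ge\lambda^{r-1}\qquad\text{and}\qquad
\sum_W\frac{f(W)^2}{\theta(W)}\le\lambda^{r-2}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $B=A^{r-2}=(b_{vz})$. Exactly $a_{uv}b_{vz}$ walks have
$(v_1,v_2,v_r)=(u,v,z)$. Sum first over $u$, using $Ax=\lambda x$. The symmetry
of $B$ and the AM--GM inequality then give
\begin{equation}\label{eq:first}
\sum_Wf(W)
=\lambda\sum_{v,z}b_{vz}\,x_v\sqrt{x_vx_z}
=\lambda\sum_{v,z}b_{vz}\frac{x_v+x_z}{2}\sqrt{x_vx_z}
\ge\lambda\,x^TBx=\lambda^{r-1}.
\end{equation}
For the second bound, sum first over $z$, using $Bx=\lambda^{r-2}x$.
Lemma~\ref{lem:ms} with $y_v=x_v^2$ then gives
\begin{equation}\label{eq:second}
\sum_W\frac{f(W)^2}{\theta(W)}
=\sum_{u,v}q_{uv}\,x_u^2x_v\sum_zb_{vz}x_z
=\lambda^{r-2}\sum_{u,v}q_{uv}\,x_u^2x_v^2\le\lambda^{r-2},
\end{equation}
as required.
\end{proof}

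\section{The local inequalities and their extremal graphs}\label{sec:proof}

We now combine the two estimates, treating the edge-local inequality first.

\begin{proof}[\bf Proof of Theorem~\ref{thm:edge}]
The quantity $E_r$ is additive over components. It is positive on a component
with an edge and zero on an isolated vertex. Since $\lambda$ is the largest
spectral radius of a component, both assertions reduce to connected $G$.

An ordered edge $(u,v)$ begins exactly $w_{r-1}(v)$ of the $r$-walks, so
$E_r(G)=\sum_W\theta(W)$. By Lemma~\ref{lem:sums} and the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:cs}
\lambda^{2r-2}\le\Bigl(\sum_Wf(W)\Bigr)^2
\le\Bigl(\sum_W\theta(W)\Bigr)\Bigl(\sum_W\frac{f(W)^2}{\theta(W)}\Bigr)
\le E_r(G)\,\lambda^{r-2}.
\end{equation}
Dividing by $\lambda^{r-2}$ gives \eqref{eq:edge}.

Suppose that $\lambda^r=E_r(G)$, so that all three steps of \eqref{eq:cs} are
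tight. Equality in \eqref{eq:second} makes $G$ complete multipartite, by
Lemma~\ref{lem:ms}. It has $\omega=\omega(G)$ parts, and $\theta(W)=1-1/\omega$
for all $W$. Equality in Cauchy--Schwarz now makes $f$ constant. Equality in
\eqref{eq:first} gives $x_{v_2}=x_{v_r}$ on every $r$-walk. Thus
$f(W)=x_{v_1}x_{v_2}$, and the product $x_ux_v$ is the same for all edges $uv$.

If $\omega\ge3$, then any two vertices have a common neighbor, so $x$ is
constant. If $r$ is odd, then the $r$-walk $uvu\cdots vu$ gives $x_v=x_u$ for
each edge $uv$, and again $x$ is constant. In both cases $G$ is regular. In the
remaining case, $r$ is even and $G$ is complete bipartite.

Conversely, a regular complete $\omega$-partite graph of order $n$ has degree
$\lambda=(1-1/\omega)n$, so $E_r(G)=(1-1/\omega)n\lambda^{r-1}=\lambda^r$. If $r$
is even and $G=K_{s,t}$, then $\lambda=\sqrt{st}$ and
$E_r(G)=\frac12w_r(G)=(st)^{r/2}=\lambda^r$.
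\end{proof}

For $r=1$ the corollary is due to Liu and Ning~\cite{LN25}, and like them we
derive that case from $r=2$.

\begin{proof}[\bf Proof of Corollary~\ref{cor:vertex}]
Both sides vanish on edgeless graphs, and isolated vertices affect neither side.
So assume that $G$ has no isolated vertex. Put $\theta_v=1-1/c_G(v)$. Then
$\theta_{uv}\le\theta_u$ for each edge $uv$, with equality if $G$ is complete
multipartite. For $r\ge2$ it follows that
\[
E_r(G)=\sum_W\theta_{v_1v_2}\le\sum_W\theta_{v_1}=V_r(G),
\]
with equality for complete multipartite graphs. Theorem~\ref{thm:edge} therefore
gives both the bound and its extremal graphs.

For $r=1$, Theorem~\ref{thm:edge} and Lemma~\ref{lem:ms} with
$y_v=\theta_v/V_1(G)$ give
\[
\lambda^2\le E_2(G)=2\sum_{uv\in E(G)}q_{uv}\theta_{uv}^2
\le\sum_{u,v}q_{uv}\theta_u\theta_v\le V_1(G)^2.
\]
Equality forces $\lambda^2=E_2(G)$, so $G$ is regular complete multipartite or
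$G=K_{s,t}$. In the second case $\lambda=V_1(G)$ reads $\sqrt{st}=(s+t)/2$, so
$s=t$. Conversely, a regular complete $\omega$-partite graph of order $n$ has
$\lambda=(1-1/\omega)n=V_1(G)$.
\end{proof}

\section{A comparison with the entropy arguments}\label{sec:comparison}

Lemma~\ref{lem:ms} and one use of Cauchy--Schwarz are common to our proof and
that of~\cite{LSWW26}, where they enter through the weighted theorem
of~\cite{LN25}. The displays \eqref{eq:first} and \eqref{eq:second} replace the
rest: the Markov chain, the variational bound for the Perron root, and the
auxiliary weighted graph. To find the extremal graphs, \cite{LSWW26} also
classifies the connected graphs with $A^k\one=\lambda^k\one$ and quotes the
equality cases of the theorems in~\cite{LN24} and~\cite{N06}. Here these graphs
are read off from \eqref{eq:cs}.

Two of the inequalities previously proved by entropy are themselves quick
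consequences of \eqref{eq:first}. In both examples, $G$, $x$, and $r\ge2$ are as
in Lemma~\ref{lem:sums}, and $B=A^{r-2}$.

\begin{example}[The weighted-graph estimate]
Let $M$ be the matrix with entries $a_{uv}\sqrt{(w_{r-1}(u)+w_{r-1}(v))/2}$. The
key estimate of~\cite{LSWW26} says that its largest eigenvalue is at least
$\lambda^{r/2}$. Cauchy--Schwarz gives
$\sum_zb_{vz}\sqrt{x_z}\le\sqrt{w_{r-1}(v)\lambda^{r-2}x_v}$. Hence, by
\eqref{eq:first} and the concavity of the square root,
\[
\lambda^{r-1}\le\sum_Wf(W)
\le\lambda^{r/2-1}\sum_{u,v}a_{uv}x_ux_v\sqrt{w_{r-1}(v)}
\le\lambda^{r/2-1}\,x^TMx.
\]
Since $x$ is a unit vector, the estimate follows.
\end{example}

\begin{example}[Li's inequality]
Without the factor $1/\theta(W)$, the computation in \eqref{eq:second} gives
$\sum_Wf(W)^2=2\lambda^{r-2}\sum_{uv\in E(G)}x_u^2x_v^2$. By \eqref{eq:first} and
Cauchy--Schwarz, $\lambda^{2r-2}\le w_r(G)\sum_Wf(W)^2$. Together these prove
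\eqref{eq:li} for every $r\ge2$.
\end{example}

\end{document}
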